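\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\no}{\noindent}
\newcommand{\proofend}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{\bf A Short Proof of the Boundary Regularity Criteria for the 6D Steady Navier-Stokes and MHD Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu-Wang \cite{LW} that a suitable weak solution of the 6D steady Navier-Stokes equations is H\"older continuous near a point of a flat boundary at which $r^{-3}\int_{B_r^+}|u|^3dx$ or $r^{-2}\int_{B_r^+}|\nabla u|^2dx$ is small. The proof iterates one inequality for one quantity, the scaled $L^3$ norm of the velocity, and treats interior and boundary points together. It uses no weighted test function, no iteration of the pressure and no earlier $\varepsilon$-regularity theorem. The same estimates give the criteria for the MHD equations.
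\end{abstract}

\section{Introduction}

Let $B_r(x)$ be the ball of radius $r$ about $x\in\R^6$, and put $B_r=B_r(0)$, $\R^6_+=\{x_6>0\}$ and $B_r^+=B_r\cap\R^6_+$. We study the steady Navier-Stokes equations
\begin{equation}\label{eq:SNS}
({\rm SNS})\qquad -\Delta u+u\cdot\nabla u+\nabla\pi=f,\qquad \dv u=0\qquad\text{in }B_1^+,
\end{equation}
for a velocity $u$ and a pressure $\pi$, with $u=0$ on the flat part $\Gamma=B_1\cap\{x_6=0\}$ of the boundary.

Partial regularity theory for suitable weak solutions goes back to Scheffer and Caffarelli-Kohn-Nirenberg \cite{CKN}, who treated the 3D time-dependent equations. Lin \cite{Lin} simplified the proof, and Seregin \cite{Se} carried the result up to a flat boundary. For the steady equations in dimension five, the interior theory is due to Struwe \cite{St} and the boundary theory to Kang \cite{Ka}.

In dimension six the embedding $H^1\subset L^3$ is no longer compact. Dong-Strain \cite{DS} obtained interior partial regularity by proving a weak decay estimate and then improving its exponent step by step. The boundary case was settled independently by Liu-Wang \cite{LW} and Dong-Gu \cite{DG}. Both papers iterate several scaled norms of the velocity and the pressure, improve the exponent by a bootstrap, and build on the interior theory. To start the iteration, \cite{LW} uses an energy inequality with a free parameter, while \cite{DG} uses a super-geometric sequence of radii.

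Later work gave criteria that involve the velocity at one scale only. See Jia-\v Sver\'ak \cite{JS} for the interior $L^3$ criterion in dimensions five and six, and Cui \cite{Cui} and Li-Yu \cite{LY} for dimension five. The work closest to ours is that of Li-Wang \cite{LiW}, who proved such criteria in dimension six, in the interior and at the boundary. Their interior proof is an induction as in \cite{CKN}, with the local pressure of Wolf \cite{Wo}. Their boundary proof follows \cite{LW} and keeps its parametrized energy inequality.

The purpose of this note is to give a shorter proof. The results themselves are known. We work with the following solutions.

\begin{Definition}\label{def:sws}
A pair $(u,\pi)$ is a suitable weak solution of \eqref{eq:SNS} in $B_1^+$ near $\Gamma$ if

(i) $u\in H^1(B_1^+)$, $\pi\in L^{3/2}(B_1^+)$ and $f\in L^6(B_1^+)$;

(ii) \eqref{eq:SNS} holds in distributions, and $u$ has zero trace on $\Gamma$;

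(iii) every nonnegative $\phi\in C_c^\infty(B_1)$ satisfies
\begin{equation}\label{eq:lei}
2\int_{B_1^+}|\nabla u|^2\phi\,dx\le\int_{B_1^+}\big[|u|^2\Delta\phi+(|u|^2+2\pi)\,u\cdot\nabla\phi+2f\cdot u\,\phi\big]dx.
\end{equation}
\end{Definition}

This class contains the one in \cite{LW}, where $\nabla\pi\in L^{6/5}$ is also required. We always extend $u$ by zero to $B_1$. The extension lies in $H^1(B_1)$ and is divergence free. A point is \emph{regular} if $u$ is bounded near it, and \emph{singular} otherwise. The main theorem is \cite[Theorem 1.2]{LW}.

\begin{Theorem}\label{thm:c}
There is an absolute constant $\varepsilon>0$ with the following property. Suppose that $(u,\pi)$ is a suitable weak solution of \eqref{eq:SNS} in $B_1^+$ near $\Gamma$, and that
$$
{\rm i)}\ \ \limsup_{r\to0_+}r^{-3}\int_{B_r^+}|u|^3dx<\varepsilon
\qquad\text{or}\qquad
{\rm ii)}\ \ \limsup_{r\to0_+}r^{-2}\int_{B_r^+}|\nabla u|^2dx<\varepsilon .
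$$
Then $u$ is H\"older continuous in $\overline{B_r^+}$ for some $r>0$. In particular, $0$ is a regular point.
\end{Theorem}

\begin{Theorem}\label{thm:h}
The singular points of such a solution in $B_1^+\cup\Gamma$ form a set of zero 2D Hausdorff measure.
\end{Theorem}

Both theorems follow from a criterion at one scale, in which the center of the ball is arbitrary. Its interior and boundary cases correspond to the $L^3$ criteria of \cite{LiW}.

\begin{Proposition}\label{prop:cd}
There is an absolute constant $\varepsilon_1>0$ with the following property. If $(u,\pi)$ is a suitable weak solution of \eqref{eq:SNS} in $B_1^+$ near $\Gamma$, $B_R(x_0)\subset B_1$, and
$$
R^{-1}\|u\|_{L^3(B_R(x_0)\cap\R^6_+)}+R\,\|f\|_{L^3(B_R(x_0)\cap\R^6_+)}\le\varepsilon_1,
$$
then $u$ is locally H\"older continuous in $B_{R/2}(x_0)$.
\end{Proposition}

\begin{Remark}\rm
In \cite{LW,DG,LiW} the decay of the velocity from radius $r$ to radius $\theta r$ comes from \eqref{eq:lei}, tested with a regularized fundamental solution. This puts a large negative power of $\theta$ in front of the pressure on the large ball. Near the boundary the pressure has a part that is linear in $u$, so smallness of $u$ does not compensate for the loss.

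We take the decay from the Stokes system instead, for the velocity as well as the pressure. This gives decay of $u$ only in $L^2$. We then use \eqref{eq:lei} with an ordinary cutoff, between the two \emph{small} radii $2\theta r$ and $\theta r$, to pass from $L^2$ back to $L^3$. At these radii the linear part of the pressure has already decayed. For $f=0$ and $U(r)=r^{-1}\|u\|_{L^3(B_r(x)\cap\R^6_+)}$ the outcome is
$$
U(\theta r)\le C\theta\,U(r)+C\theta^{-2}U(r)^2,
$$
which yields any decay exponent below $1$ at once.

The simplification lies in this order of the steps. The ingredients are old. Comparison with a homogeneous linear system is the method of Morrey and Campanato, used for systems of Stokes type by Giaquinta-Modica \cite{GM}. The splitting in Lemma \ref{lem:stokes} is a version of that of Seregin \cite{Se}. In \cite{LiW} it is combined with Kang's linear estimate, as it is here, but only to bound the pressure. The last step, which passes from decay to H\"older continuity by balancing two radii, is taken from \cite{DS,LW}.
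\end{Remark}

The argument also applies to the steady MHD equations for $u$, $\pi$ and a magnetic field $b$:
\begin{equation}\label{eq:SMHD}
({\rm SMHD})\qquad\left\{
\begin{aligned}
&-\Delta u+u\cdot\nabla u+\nabla\pi=b\cdot\nabla b+f,&&\dv u=0,\\
&-\Delta b+u\cdot\nabla b=b\cdot\nabla u,&&\dv b=0.
\end{aligned}\right.
\end{equation}

\begin{Definition}\label{def:mhd}
Write $w=(u,b)$. A triple $(u,b,\pi)$ is a suitable weak solution of \eqref{eq:SMHD} in $B_1^+$ near $\Gamma$ if

(i) $w\in H^1(B_1^+)$, $\pi\in L^{3/2}(B_1^+)$ and $f\in L^6(B_1^+)$;

(ii) \eqref{eq:SMHD} holds in distributions, and $w$ has zero trace on $\Gamma$;

(iii) every nonnegative $\phi\in C_c^\infty(B_1)$ satisfies
\begin{equation}\label{eq:lei-mhd}
2\int_{B_1^+}|\nabla w|^2\phi\,dx\le\int_{B_1^+}\big[|w|^2\Delta\phi+(|w|^2+2\pi)\,u\cdot\nabla\phi-2(b\cdot u)(b\cdot\nabla\phi)+2f\cdot u\,\phi\big]dx.
\end{equation}
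\end{Definition}

In the arXiv version of \cite{LW} the last two terms appear without the factor $2$. We only bound them in absolute value, so our proof covers either form. The next theorem, also from \cite{LW}, needs no smallness of $b$.

\begin{Theorem}\label{thm:MHD}
There is an absolute constant $\varepsilon>0$ with the following property. If $(u,b,\pi)$ is a suitable weak solution of \eqref{eq:SMHD} in $B_1^+$ near $\Gamma$, and $u$ satisfies i) or ii) of Theorem \ref{thm:c}, then $(u,b)$ is H\"older continuous in $\overline{B_r^+}$ for some $r>0$.
\end{Theorem}

Section 2 contains the two lemmas on which the proof rests. Section 3 deduces Theorems \ref{thm:c} and \ref{thm:h} from Proposition \ref{prop:cd}, which is proved in Section 4. Section 5 treats the MHD equations.

\section{Notations and some technical lemmas}

The letters $C,C_1,C_2$ denote absolute constants, and $C$ may change between occurrences. For any center $x\in\R^6$ we put
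$$
\Omega_r=\Omega_r(x)=B_r(x)\cap\R^6_+,\qquad \|\cdot\|_{s,r}=\|\cdot\|_{L^s(\Omega_r(x))}.
$$
The set $\Omega_r$ is convex. If it is empty, the norms are zero and the estimates below are trivial. For $B_r(x)\subset B_1$ we use two scale invariant quantities,
$$
U(x,r)=r^{-1}\|u\|_{3,r},\qquad F(x,r)=r\|f\|_{3,r},
$$
and we omit $x$ when it is fixed. By H\"older's inequality,
\begin{equation}\label{eq:F}
F(x,r)\le Cr^2\|f\|_{L^6(B_1^+)}.
\end{equation}

We quote two standard facts about the linear Stokes system.

\medskip
\no{\bf (S1)} {\it For $G\in L^{3/2}(\R^6_+)$ and $g\in L^{6/5}(\R^6_+)$, the problem
$$
-\Delta v+\nabla q=\dv G+g,\quad \dv v=0\quad\text{in }\R^6_+,\qquad v=0\quad\text{on }\{x_6=0\}
$$
has a weak solution such that, with norms taken over $\R^6_+$,}
$$
\|v\|_{L^2}+\|\nabla v\|_{L^{3/2}}+\|q\|_{L^{3/2}}\le C\big(\|G\|_{L^{3/2}}+\|g\|_{L^{6/5}}\big).
$$
This is \cite[Theorem IV.3.3]{Ga} with exponent $3/2$. The Sobolev inequality $\|\psi\|_{L^6}\le C\|\nabla\psi\|_{L^3}$ shows that $g$ is an admissible datum, and $\|v\|_{L^2}\le C\|\nabla v\|_{L^{3/2}}$ gives the first term.

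\medskip
\no{\bf (S2)} {\it Let $D=B_1$ or $D=B_1^+$. Suppose that $h\in W^{1,3/2}(D)$ and $p\in L^{3/2}(D)$ satisfy $-\Delta h+\nabla p=0$ and $\dv h=0$ in $D$, with $h=0$ on $\Gamma$ if $D=B_1^+$. Then}
$$
\sup_{D\cap B_{1/2}}\big(|h|+|\nabla h|+|\nabla p|\big)\le C\|h\|_{L^2(D)}.
$$
Since $\nabla p=\Delta h$, it suffices to bound $h$ in $C^2$. For $D=B_1$ this is the interior estimate for the biharmonic function $h$. For $D=B_1^+$ it follows by Sobolev embedding from \cite[Theorem 3.8]{Ka}, which gives $\|h\|_{W^{m,3/2}(B_{1/2}^+)}\le C(m)\|h\|_{L^1(B_1^+)}$ for every $m$.

\medskip
The first lemma is linear and provides the decay.

\begin{Lemma}\label{lem:stokes}
Let $z\in H^1(\Omega_r)$ and $\sigma\in L^{3/2}(\Omega_r)$ satisfy
$$
-\Delta z+\nabla\sigma=\dv G+g,\quad \dv z=0\quad\text{in }\Omega_r,\qquad z=0\quad\text{on }B_r(x)\cap\{x_6=0\},
$$
and let $M=\|G\|_{3/2,r}+\|g\|_{6/5,r}$ be finite. Then for $0<\rho\le r/2$ there is $c\in\R$ such that
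\begin{align*}
\|z\|_{2,\rho}&\le C(\rho/r)^3\,r\|z\|_{3,r}+CM,\\
\|\nabla z\|_{3/2,\rho}+\|\sigma-c\|_{3/2,\rho}&\le C(\rho/r)^4\,r\|z\|_{3,r}+CM.
\end{align*}
\end{Lemma}

\no{\bf Proof.} Extend $G$ and $g$ by zero to $\R^6_+$ and take $(v,q)$ from (S1). The pair $(h,p)=(z-v,\sigma-q)$ solves the homogeneous Stokes system in $\Omega_r$, and $h=0$ on $B_r(x)\cap\{x_6=0\}$. Moreover $\|h\|_{2,r}\le CN$, where $N=r\|z\|_{3,r}+M$.

Let $y\in\Omega_{r/2}$. If $y_6\ge r/8$, apply (S2) on $B_{r/8}(y)\subset\Omega_r$. Otherwise apply it on the half ball of radius $r/4$ about $(y_1,\dots,y_5,0)$, which also lies in $\Omega_r$. After scaling, both cases give
$$
|h(y)|+r|\nabla h(y)|+r^2|\nabla p(y)|\le Cr^{-3}N.
$$
Let $c$ be the value of $p$ at some point of $\Omega_\rho$. By convexity, $|p-c|\le Cr^{-4}N$ in $\Omega_\rho$. Since $|\Omega_\rho|\le C\rho^6$, we obtain
$$
\|h\|_{2,\rho}\le C(\rho/r)^3N,\qquad \|\nabla h\|_{3/2,\rho}+\|p-c\|_{3/2,\rho}\le C(\rho/r)^4N.
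$$
Adding the bounds for $v$ and $q$ from (S1) proves the lemma. \proofend

The second lemma is a Caccioppoli inequality. It is our only use of \eqref{eq:lei}.

\begin{Lemma}\label{lem:cacc}
Let $(u,\pi)$ be as in Definition \ref{def:sws}. For $B_\rho(x)\subset B_1$ and any $c\in\R$,
$$
\rho\,\|u\|_{3,\rho/2}\le C\big(\|u\|_{2,\rho}+\|\pi-c\|_{3/2,\rho}+\|u\|_{3,\rho}^2+\rho^3\|f\|_{3,\rho}\big).
$$
\end{Lemma}

\no{\bf Proof.} Choose $\eta\in C_c^\infty(B_\rho(x))$ with $0\le\eta\le1$, $\eta=1$ on $B_{\rho/2}(x)$ and $|\nabla\eta|\le C/\rho$. Take $\phi=\eta^2$ in \eqref{eq:lei}. We may replace $\pi$ by $\pi-c$, because $\int u\cdot\nabla\phi=0$. Integrating the term $|u|^2\Delta\phi$ by parts, we get
$$
\int|\nabla(\eta u)|^2\le\int|u|^2|\nabla\eta|^2+\int\eta u\cdot\Big[\big(|u|^2+2(\pi-c)\big)\nabla\eta+\eta f\Big].
$$
Put $X=\|\eta u\|_{L^3}$. The Sobolev inequality $X\le C\|\nabla(\eta u)\|_{L^2}$ and H\"older's inequality give
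$$
X^2\le C\rho^{-2}\|u\|_{2,\rho}^2+C\rho^{-1}X\big(\|\pi-c\|_{3/2,\rho}+\|u\|_{3,\rho}^2+\rho^3\|f\|_{3,\rho}\big).
$$
Absorb $X$ by Young's inequality, and note that $X\ge\|u\|_{3,\rho/2}$. \proofend

\section{Proof of Theorems \ref{thm:c} and \ref{thm:h}}

In this section we take Proposition \ref{prop:cd} for granted.

\medskip
\no{\bf Proof of Theorem \ref{thm:c}.} Since $u$ vanishes on $\Gamma$, the Sobolev inequality gives $\|u\|_{L^3(B_r^+)}\le C\|\nabla u\|_{L^2(B_r^+)}$. For $\varepsilon\le1$, either hypothesis therefore implies
\begin{equation}\label{eq:Usmall}
U(0,r)\le C\varepsilon^{1/3}\qquad\text{for all small }r.
\end{equation}
Choose $\varepsilon$ so that $C\varepsilon^{1/3}\le\varepsilon_1/2$. By \eqref{eq:F}, we have $U(0,R)+F(0,R)\le\varepsilon_1$ for small $R$, and Proposition \ref{prop:cd} applies. \proofend

Only one small radius was used, so the theorem remains true with $\liminf$ in place of $\limsup$.

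\medskip
\no{\bf Proof of Theorem \ref{thm:h}.} Since $|\nabla u|^2\in L^1(B_1)$, we have $r^{-2}\int_{B_r(x)}|\nabla u|^2\to0$ as $r\to0$ for all $x\in B_1$ outside a set of zero 2D Hausdorff measure \cite[Section 2.4.3]{EG}. Fix such an $x$. Subtracting the mean of $u$ over $B_r(x)$ and using the Sobolev-Poincar\'e inequality, we find
$\|u\|_{3,r/2}\le\frac14\|u\|_{3,r}+C\|\nabla u\|_{2,r}$. In other words,
$$
U(x,r/2)\le\tfrac12U(x,r)+Cr^{-1}\|\nabla u\|_{2,r}.
$$
Hence $U(x,2^{-k})\to0$, and $x$ is regular by \eqref{eq:F} and Proposition \ref{prop:cd}. \proofend

\section{Proof of Proposition \ref{prop:cd}}

{\bf Step 1: the decay inequality.} Let $B_r(x)\subset B_1$. Apply Lemma \ref{lem:stokes} to $(u,\pi)$ with $G=-u\otimes u$ and $g=f$. Here $M\le Cr^2(U(r)^2+F(r))$, so for $0<\rho\le r/2$
\begin{align}
\|u\|_{2,\rho}&\le Cr^2\big[(\rho/r)^3U(r)+U(r)^2+F(r)\big],\label{eq:a}\\
\|\nabla u\|_{3/2,\rho}+\|\pi-c\|_{3/2,\rho}&\le Cr^2\big[(\rho/r)^4U(r)+U(r)^2+F(r)\big].\label{eq:b}
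\end{align}
Take $\rho=2\theta r$ with $0<\theta\le1/4$, and insert these bounds in Lemma \ref{lem:cacc}. The left side there equals $2\theta^2r^2U(\theta r)$, and the last two terms on the right are at most $Cr^2(U(r)^2+F(r))$. Therefore
\begin{equation}\label{eq:decay}
U(\theta r)\le C_1\theta\,U(r)+C_1\theta^{-2}\big(U(r)^2+F(r)\big).
\end{equation}

\no{\bf Step 2: iteration.} Let $\gamma=9/10$. Fix $\theta\in(0,1/4]$, and then $\delta\in(0,1/2]$, so that
$$
C_1\theta\le\tfrac13\theta^\gamma,\qquad C_1\theta^{-2}\delta\le\tfrac13\theta^\gamma,
$$
and set $\varepsilon_1=\delta^2$. Let $x\in B_{R/2}(x_0)$ and $r_k=\theta^kR/2$. Since $B_{R/2}(x)\subset B_R(x_0)$, the hypothesis gives $U(x,r_0)\le2\delta^2\le\delta$ and $F(x,r_k)\le\delta^2\theta^k$. If $U(x,r_k)\le\delta\theta^{k\gamma}$, then by \eqref{eq:decay}
$$
U(x,r_{k+1})\le C_1\theta\,\delta\theta^{k\gamma}+2C_1\theta^{-2}\delta^2\theta^{k\gamma}\le\delta\theta^{(k+1)\gamma}.
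$$
So this bound holds for all $k$. For $r_{k+1}<r\le r_k$ we have $U(x,r)\le\theta^{-1}U(x,r_k)$. Consequently
\begin{equation}\label{eq:morrey}
U(x,r)\le Kr^{9/10}\qquad\text{for }x\in B_{R/2}(x_0),\ 0<r\le R/2.
\end{equation}
Here and below $K$ may depend on $R$, $u$ and $f$, but not on $x$, $r$ or $\rho$.

\medskip
\no{\bf Step 3: H\"older continuity.} Let $x\in B_{R/2}(x_0)$, and let $\rho$ be so small that $r=\rho^{4/5}$ satisfies $2\rho\le r\le R/2$. By \eqref{eq:b}, \eqref{eq:morrey} and \eqref{eq:F},
$$
\|\nabla u\|_{3/2,\rho}\le K\big(\rho^4r^{-11/10}+r^{19/5}\big)=K\big(\rho^{78/25}+\rho^{76/25}\big).
$$
H\"older's inequality now gives
$$
\int_{B_\rho(x)}|\nabla u|\le C\rho^2\|\nabla u\|_{3/2,\rho}\le K\rho^{5+\frac1{25}}.
$$
After enlarging $K$, the bound $\int_{B_\rho(x)}|\nabla u|\le K\rho^{5+1/25}$ holds for every ball $B_\rho(x)\subset B_{R/2}(x_0)$, because $\nabla u$ is integrable. By Morrey's theorem \cite[Theorem 7.19]{GT}, this bound implies that $u$ is locally H\"older continuous in $B_{R/2}(x_0)$ with exponent $1/25$. \proofend

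\begin{Remark}\rm
The absence of $p$ from the right side of (S2) is what frees Proposition \ref{prop:cd} from a hypothesis on the pressure. Theorem \ref{thm:c} does not depend on this refinement. Suppose that we allow $\|\nabla h\|_{L^{3/2}(D)}+\|p\|_{L^{3/2}(D)}$ on the right of (S2), as in the classical local estimate, and put
$$
\Phi(r)=U(r)+r^{-2}\big(\|\nabla u\|_{3/2,r}+\inf_c\|\pi-c\|_{3/2,r}\big).
$$
Then \eqref{eq:a} and \eqref{eq:b} hold with $\Phi$ in place of $U$ in the linear terms, and Step 1 gives
$\Phi(\theta r)\le C\theta\Phi(r)+C\theta^{-2}(U(r)^2+F(r))$.
Together with \eqref{eq:Usmall}, this makes $\Phi(0,\theta^kr)$ small for large $k$, and Steps 2 and 3 apply to $\Phi$.
\end{Remark}

\section{Boundary regularity of the 6D steady MHD equations}

Let $(u,b,\pi)$ be as in Definition \ref{def:mhd}, extend $w=(u,b)$ by zero, and put $V(x,r)=r^{-1}\|w\|_{3,r}$. Thus $U\le V$. We write $U,V,F$ for the values at radius $r$, where $B_r(x)\subset B_1$.

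Lemma \ref{lem:stokes} applies to $(u,\pi)$ with $G=b\otimes b-u\otimes u$ and $g=f$. It also applies to $b$, which solves a Stokes system with zero pressure, $g=0$ and $G_{ij}=u_ib_j-b_iu_j$. For $0<\rho\le r/2$ we obtain
\begin{align}
\|u\|_{2,\rho}&\le Cr^2\big[(\rho/r)^3U+V^2+F\big],&
\|\nabla u\|_{3/2,\rho}+\|\pi-c\|_{3/2,\rho}&\le Cr^2\big[(\rho/r)^4U+V^2+F\big],\label{eq:mu}\\
\|b\|_{2,\rho}&\le Cr^2\big[(\rho/r)^3V+UV\big],&
\|\nabla b\|_{3/2,\rho}&\le Cr^2\big[(\rho/r)^4V+UV\big].\label{eq:mb}
\end{align}
Every term on the right of \eqref{eq:lei-mhd} except the first contains a factor $u$. This observation is the basis of the proof in \cite{LW}, where the idea is credited to Wang-Zhang \cite{WZ}. With $\eta$ as in Lemma \ref{lem:cacc}, the computation given there yields
\begin{equation}\label{eq:mc}
\|\eta w\|_{L^3}^2\le C\rho^{-2}\|w\|_{2,\rho}^2+C\rho^{-1}\|\eta u\|_{L^3}\big(\|\pi-c\|_{3/2,\rho}+\|w\|_{3,\rho}^2+\rho^3\|f\|_{3,\rho}\big).
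\end{equation}

\begin{Proposition}\label{prop:mhd}
There is an absolute constant $\varepsilon_2>0$ such that, if $B_R(x_0)\subset B_1$ and $V(x_0,R)+F(x_0,R)\le\varepsilon_2$, then $w$ is locally H\"older continuous in $B_{R/2}(x_0)$.
\end{Proposition}

\no{\bf Proof.} Since $U\le V$, the bounds \eqref{eq:mu} and \eqref{eq:mb} give \eqref{eq:a} and \eqref{eq:b} with $(w,V)$ in place of $(u,U)$. Since $|u|\le|w|$, \eqref{eq:mc} gives Lemma \ref{lem:cacc} with $w$ in place of $u$. These are the only properties of the solution used in Section 4. \proofend

\no{\bf Proof of Theorem \ref{thm:MHD}.} Take $x=0$ and $\rho=2\theta r$ with $0<\theta\le1/4$. By \eqref{eq:Usmall} and \eqref{eq:F}, we may assume that $U\le1$ and $F\le1$ for all small $r$. H\"older's inequality and \eqref{eq:mb} give
$$
\|\eta u\|_{L^3}\le rU,\qquad \|w\|_{2,\rho}\le Cr^2(U+\theta^3V+UV).
$$
By \eqref{eq:mu}, the bracket in \eqref{eq:mc} is at most $Cr^2(1+V^2)$. The left side of \eqref{eq:mc} is at least $\theta^2r^2V(\theta r)^2$. Hence
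$$
V(\theta r)^2\le C_2\theta^2V(r)^2+C_2\theta^{-4}U(r)\big(1+V(r)^2\big).
$$
Fix $\theta$ with $C_2\theta^2\le1/4$, and let $\kappa=\min\{1/4,\varepsilon_2^2/16\}$. By \eqref{eq:Usmall}, we can choose $\varepsilon$ so that $C_2\theta^{-4}U(r)\le\kappa$ for all small $r$. Then
$$
V(\theta r)^2\le\tfrac12V(r)^2+\kappa\qquad\text{for all small }r,
$$
so $\limsup_{k\to\infty}V(\theta^k)^2\le2\kappa<\varepsilon_2^2/4$. In view of \eqref{eq:F}, Proposition \ref{prop:mhd} applies with $x_0=0$ and $R=\theta^k$ for large $k$. \proofend

\end{document}
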